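\documentclass[reqno, letterpaper, oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\qf}{q_{\mathrm f}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Logarithmic factors in down-set thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Warnke proved that the expectation threshold and the fractional expectation threshold of the down-set of $F$-free graphs are $\Omega(n^{-1/m_2(F)})$, and asked for their order of magnitude. Hypergraph containers give an upper bound that is larger by a factor of $\log n$.
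We improve both bounds by a power of $\log n$ for every graph~$F$ that contains a cycle.
We also determine the order of magnitude for all $2$-degenerate graphs that contain a triangle, and show that Warnke's bound is sharp precisely for forests.
\end{abstract}

\section{Introduction}
The threshold of an up-set is determined, up to a logarithmic factor, by first moment arguments.
This was conjectured by Kahn and Kalai~\cite{KK} and, in fractional form, by Talagrand~\cite{TL}, and it was proved in~\cite{FKNP,PP}.
Gunby, He and Narayanan~\cite{GHN} used triangle-free graphs to show that down-sets behave differently.
Warnke~\cite{W} extended their result to the down-set~$\cF_n$ of $F$-free graphs on~$[n]$, for any~$F$ with maximum degree at least two.
The known bounds on its expectation threshold~$q(\cF_n)$ and fractional expectation threshold~$\qf(\cF_n)$ are
\begin{equation}\label{eq:known}
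\Omega\bigl(n^{-1/m_2(F)}\bigr) \le \qf(\cF_n) \le q(\cF_n) \le O\bigl(n^{-1/m_2(F)}\log n\bigr),
\qquad m_2(F):=\max_{J\subseteq F:\, v_J\ge 3}\frac{e_J-1}{v_J-2}.
\end{equation}
The lower bound is the main result of~\cite{W}, and exceeds the ordinary threshold~$\pc(\cF_n)$ by a power of~$n$.
The upper bound follows from hypergraph containers~\cite{BMS,ST}, an observation credited in~\cite{W} to Marciano and Nenadov.
For the triangle, the better upper bound $O(\sqrt{(\log n)/n})$ follows directly from the independence number bound of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.
Warnke asked for the order of magnitude of both thresholds.

In this paper we improve both sides of~\eqref{eq:known} whenever~$F$ contains a cycle, and answer Warnke's question for two infinite classes of graphs.
Let~$k(F)$ be the least number of edges of a subgraph~$J$ attaining the maximum in~\eqref{eq:known}.
Recall that a graph is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbors; examples include all outerplanar and all series-parallel graphs.

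\begin{theorem}[Main result]\label{thm:main}
Fix a graph~$F$ with maximum degree at least two, and let~$\cF_n$ be the down-set of $F$-free graphs on~$[n]$.
\begin{enumerate}
\item[(i)] If~$F$ contains a cycle, then there are constants $c,C>0$ such that, for all large~$n$,
\[
c\,n^{-1/m_2(F)}(\log n)^{1/(k(F)-1)} \le \qf(\cF_n)\le q(\cF_n) \le C\,n^{-1/m_2(F)}(\log n)^{1/m_2(F)}\log\log n .
\]
\item[(ii)] If~$F$ is $2$-degenerate and contains a triangle, then $q(\cF_n),\qf(\cF_n)=\Theta\bigl(\sqrt{(\log n)/n}\bigr)$.
\item[(iii)] If~$F$ is a forest, then $q(\cF_n),\qf(\cF_n)=\Theta(1/n)$.
\end{enumerate}
\end{theorem}
\begin{remark}
We have $m_2(F)>1$ in~(i) and $m_2(F)=1$ in~(iii). So the lower bound in~\eqref{eq:known} is sharp exactly for forests, and the upper bound in~\eqref{eq:known} is never sharp.
For~$K_4$, the exponents $0$ and~$1$ of~$\log n$ become $1/5$ and~$2/5+o(1)$.
For every $F\supseteq K_3$ with $m_2(F)=2$, both thresholds are $n^{-1/2}(\log n)^{1/2+o(1)}$.
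\end{remark}

We recall the definitions from~\cite{GHN,W}, phrased in terms of complements.
For a down-set $\cF\subseteq 2^X$, the \emph{fractional expectation threshold}~$\qf(\cF)$ is the least $q\in[0,1]$ for which some $\lambda:2^X\to[0,\infty)$ satisfies
\begin{equation}\label{eq:def}
\sum_{H\subseteq X}\lambda(H)(1-q)^{|H|}\le 1/2
\qquad\text{and}\qquad
\sum_{H:\,H\cap G=\emptyset}\lambda(H)\ge 1\quad\text{for all } G\in\cF .
\end{equation}
Restricting to $\{0,1\}$-valued~$\lambda$ gives the \emph{expectation threshold}~$q(\cF)$, so that $\qf(\cF)\le q(\cF)$.
It therefore suffices to bound~$\qf(\cF_n)$ from below (Section~\ref{sec:lower}) and~$q(\cF_n)$ from above (Sections~\ref{sec:upper} and~\ref{sec:sharp}).
We identify graphs on~$[n]$ with their edge sets, use natural logarithms, and assume throughout that~$n$ is large.

\subsection{Fractional Expectation Threshold: Lower Bound}\label{sec:lower}
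Suppose that~$F$ contains a cycle, and let $p:=c\,n^{-1/m_2(F)}(\log n)^{1/(k(F)-1)}$ for a small constant~$c>0$.
Lemma~\ref{lem:main} below will give a random $F$-free graph~$G$ with
\begin{equation}\label{eq:miss}
\Pr(G\cap H=\emptyset)\le \tfrac32\, e^{-p|H|/4}\qquad\text{for all } H\subseteq X,
\end{equation}
where $X=\binom{[n]}{2}$.
If~\eqref{eq:def} held for~$\cF_n$ and some $q\le 1-e^{-p/4}$, then taking expectations would yield
\[
1\le \sum_{H}\lambda(H)\Pr(G\cap H=\emptyset)\le \tfrac32\sum_H\lambda(H)(1-q)^{|H|}\le \tfrac34 .
\]
Hence~\eqref{eq:miss} implies $\qf(\cF_n)\ge 1-e^{-p/4}\ge p/8$, which is the lower bound in Theorem~\ref{thm:main}(i).

We work with a general $k$-uniform hypergraph~$\cJ$.
Let~$\Delta_\ell$ be the maximum number of edges containing a given set of~$\ell$ vertices.
Let~$\Gamma$ be the maximum, over distinct vertices $x,y$, of the number of $(k-1)$-sets that form an edge both with~$x$ and with~$y$.

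\begin{lemma}[Main technical result]\label{lem:main}
For all $k\ge 3$ and $\gamma\in(0,1)$, the following holds for large~$n$, with $\Lambda:=(\gamma/10)\log n$.
Let~$\cJ$ be a $k$-uniform hypergraph on a set~$X$ with $|X|\le n^2$, and suppose that $0<p\le n^{-8\gamma}$ satisfies
\begin{equation}\label{eq:deg}
\Delta_1p^{k-1}\le \frac{\Lambda}{5k},\qquad
\max_{2\le \ell<k}\Delta_\ell\, p^{k-\ell}\le n^{-8\gamma},\qquad
\Gamma p^{k-1}\le n^{-8\gamma}.
\end{equation}
Then there is a random independent set~$G$ of~$\cJ$ that satisfies~\eqref{eq:miss}.
\end{lemma}

Conditions of the form~\eqref{eq:deg} are due to Bennett and Bohman~\cite{BB}, who extended the analysis of the $F$-free process by Bohman and Keevash~\cite{BK} to hypergraphs.
We use a variant of the same random greedy process, with the familiar device of discarding elements to equalize probabilities (see, e.g.,~\cite{GW}).
The difficulty is that~\eqref{eq:miss} must hold for every~$H$.
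One step can remove about $(\log n)/p$ elements of~$H$, so a direct martingale bound loses logarithmic factors in the exponent.
We therefore approximate the effect of each step on~$H$ using a sample of far fewer than~$p|H|$ elements of~$H$, in the spirit of Maurey's empirical method~\cite{P}.
There are so few samples that one likely event controls all of them, and the approximation error has polynomially smaller variance.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Set $M:=n^3$ and $\kappa:=\Lambda/M$, and define
\[
\alpha_i:=(1-\kappa)^i,\qquad \rho_i:=\frac{p}{M\alpha_i},\qquad d_i:=\frac{\Lambda\alpha_i}{p},\qquad w_i:=\frac{p(M-1-i)}{M\alpha_{i+1}} .
\]
Since $\alpha_M\ge e^{-2\Lambda}=n^{-\gamma/5}$, for $0\le i<M$ we have
\begin{equation}\label{eq:par}
\rho_id_i=\kappa,\qquad 5\le d_i\le \Lambda/p,\qquad M\rho_i\le n^{\gamma/5}p,\qquad w_i\le n^{\gamma/5}p,\qquad w_id_i\le 2\Lambda .
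\end{equation}

\smallskip\noindent\emph{Step 1: The process.}
State~$i$ consists of disjoint sets~$G_i$ and~$O_i$ of selected and open elements, starting with $G_0=\emptyset$ and $O_0=X$.
For $x\in O_i$, let~$Y_i(x)$ consist of~$x$ and all $y\in O_i\setminus\{x\}$ such that $\{x,y\}\subseteq A\subseteq G_i\cup\{x,y\}$ for some $A\in\cJ$.
Note that $y\in Y_i(x)$ if and only if $x\in Y_i(y)$.
We call state~$i$ \emph{regular} if
\begin{equation}\label{eq:reg}
|Y_i(x)|\le d_i\quad\text{for all }x\in O_i,\qquad |Y_i(x)\cap Y_i(y)|\le n^{-4\gamma}/p\quad\text{for all distinct }x,y\in O_i .
\end{equation}
For $0\le i<M$, step~$i$ leads from state~$i$ to state~$i+1$. It changes nothing if state~$i$ is not regular.
Otherwise at most one of the following mutually exclusive moves is made, where~$x$ ranges over~$O_i$:
\begin{itemize}
\item with probability~$\rho_i$ we \emph{select}~$x$, adding it to~$G_i$ and removing~$Y_i(x)$ from~$O_i$;
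\item with probability $\rho_i(d_i-|Y_i(x)|)$ we \emph{discard}~$x$, removing it from~$O_i$.
\end{itemize}
These probabilities sum to at most $\kappa|X|\le 1$.
By induction, $G_i$ and all sets $G_i\cup\{x\}$ with $x\in O_i$ are independent.
In a regular state, each open element is removed with probability exactly $\rho_id_i=\kappa$.

\smallskip\noindent\emph{Step 2: Regularity.}
Let~$\cR_i$ be the event that states $0,\dots,i-1$ are regular. We show that $\Pr(\cR_M)=1-o(1)$.
We first claim that, whenever $|U|+|W|\le(\log n)^2$,
\begin{equation}\label{eq:product}
\Pr(\cR_i,\ U\subseteq G_i,\ W\subseteq O_i)\le 2p^{|U|}\alpha_i^{|W|}.
\end{equation}
We may assume that~$U$ and~$W$ are disjoint.
Prescribe distinct steps $t_x<i$ in which the elements $x\in U$ are selected; step~$t_x$ contributes a conditional probability of at most $p/(M\alpha_{t_x})$.
In any other step $j<i$, the set $W_j:=W\cup\{x\in U:t_x>j\}$ must stay open.
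By Bonferroni's inequality and~\eqref{eq:reg}, in a regular state this has conditional probability at most
\[
1-\kappa|W_j|+|W_j|^2\rho_jn^{-4\gamma}/p\le(1-\kappa)^{|W_j|}\bigl(1+n^{-3\gamma}/M\bigr).
\]
Now $\prod_{j<i}(1-\kappa)^{|W_j|}=\alpha_i^{|W|}\prod_{x\in U}\alpha_{t_x}$, and omitting the~$|U|$ prescribed steps changes this product by a factor of $1+o(1)$.
So each prescription has probability at most $2(p/M)^{|U|}\alpha_i^{|W|}$, and summing over them gives~\eqref{eq:product}.

Fix $i<M$.
A \emph{pattern} is a set of at most~$2k$ statements, each of the form `$z\in G_i$' (of weight~$p$) or `$z\in O_i$' (of weight~$\alpha_i$).
Let~$\omega(P)$ be the product of the weights in a set~$P$ of statements.
Given a list of patterns, possibly with repetitions, let~$N$ count those that hold, and put $\mu_L:=\sum_{P\supseteq L}\omega(P\setminus L)$, where~$P$ runs over the list.
Suppose that, for some $\mu>0$,
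\begin{equation}\label{eq:mu}
\mu_\emptyset\le\mu\qquad\text{and}\qquad \mu_L\le n^{-\gamma}\mu\quad\text{for all }L\ne\emptyset .
\end{equation}
Let $t:=\lceil(\log n)^{3/2}\rceil$. We apply~\eqref{eq:product}, and then sum over each pattern according to its intersection with the preceding ones. This gives
\[
\E\bigl[N^t\mathbf 1_{\cR_i}\bigr]\le 2\sum_{P_1,\dots,P_t}\omega(P_1\cup\dots\cup P_t)\le 2\bigl(\mu+(2kt)^{2k}n^{-\gamma}\mu\bigr)^t\le 2(2\mu)^t .
\]
Thus~\eqref{eq:mu} implies $\Pr(\cR_i,\,N\ge4\mu)\le 2^{1-t}$. We use this for two lists.

First fix~$x$. For all $A\in\cJ$ containing~$x$ and all $z\in A\setminus\{x\}$, list the pattern saying that $z\in O_i$ and $A\setminus\{x,z\}\subseteq G_i$.
Then $\mu_\emptyset\le k\Delta_1p^{k-2}\alpha_i\le d_i/5$.
If $|L|=\ell-1$ with $2\le\ell<k$, then $\mu_L\le k\Delta_\ell p^{k-1-\ell}\le kn^{-8\gamma}/p$, and if $|L|\ge k-1$, then $\mu_L\le k\le kn^{-8\gamma}/p$.
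So~\eqref{eq:mu} holds with $\mu=d_i/5$. If~$x$ is open and $N<4\mu$, then $|Y_i(x)|\le 1+N\le d_i$.

Next fix $x\ne y$. Consider all triples $(z,A,A')$ with $z\notin\{x,y\}$, $\{x,z\}\subseteq A\in\cJ$ and $\{y,z\}\subseteq A'\in\cJ$.
Put $A_0:=A\setminus\{x,z\}$ and $A_0':=A'\setminus\{y,z\}$, and list the pattern saying that $A_0\cup A_0'\subseteq G_i$.
Viewing~$L$ as a set of at most~$2k$ elements, we claim that $\mu_L=O(\Lambda n^{-8\gamma}/p)$.
Indeed, for given~$(z,A)$, classifying~$A'$ by its intersection with $A_0\cup L$ shows that
\begin{equation}\label{eq:inner}
\sum_{A'}p^{|A_0'\setminus(A_0\cup L)|}=O\Bigl(\max_{2\le\ell\le k}\Delta_\ell\, p^{k-\ell}\Bigr)=O(1).
\end{equation}
If $L\ne\emptyset$, then by symmetry it suffices to consider triples in which~$A_0$ meets~$L$.
The sum of $p^{|A_0\setminus L|}$ over such pairs~$(z,A)$ is $O(\max_{2\le\ell<k}\Delta_\ell p^{k-1-\ell})=O(n^{-8\gamma}/p)$, as required.
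If $L=\emptyset$, then the corresponding sum over all~$(z,A)$ is at most $\Lambda/p$, and the terms of~\eqref{eq:inner} with $A_0'\neq A_0$ add up to~$O(n^{-8\gamma})$.
The triples with $A_0'=A_0$ contribute at most $k\Gamma p^{k-2}\le kn^{-8\gamma}/p$, which proves the claim.
So~\eqref{eq:mu} holds with $\mu=n^{-5\gamma}/p$. If $x,y$ are open and $N<4\mu$, then $|Y_i(x)\cap Y_i(y)|\le 2+N\le n^{-4\gamma}/p$.

A union bound over $i$, $x$ and~$y$ now gives $\Pr(\cR_M)=1-o(1)$.

\smallskip\noindent\emph{Step 3: One good event for all sets~$H$.}
Write~$\E_i$ for expectation conditional on the history up to state~$i$.
Suppose that~$\zeta_i$ is determined by steps $0,\dots,i$, and that $|\zeta_i|\le a$ and $\sum_{i<M}\E_i\zeta_i^2\le V$ always hold.
Iterating the inequality $\E_ie^{\zeta_i}\le\exp(\E_i\zeta_i+e^a\E_i\zeta_i^2)$ gives
\begin{equation}\label{eq:mgf}
\E\exp\Bigl(\sum_{i<M}(\zeta_i-\E_i\zeta_i)\Bigr)\le\exp(e^aV).
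\end{equation}

Put $K_i(x,y):=|Y_i(x)\cap Y_i(y)|$ for distinct $x,y\in O_i$, and $K_i(x,y):=0$ for all other $x,y\in X$.
Let $K_i(x,S):=\sum_{y\in S}K_i(x,y)$. In a regular state we have $K_i(x,y)\le n^{-4\gamma}/p$ and $K_i(x,X)\le d_i^2\le\Lambda^2/p^2$.
With $\sigma:=n^{-\gamma}p$, say that $Z\subseteq X$ \emph{represents} $S\subseteq X$ in state~$i$ if
\begin{equation}\label{eq:rep}
\bigl|K_i(x,S)-K_i(x,Z)/\sigma\bigr|\le n^{-\gamma}/p^2\qquad\text{for all }x\in X .
\end{equation}
A \emph{sketch} is a pair $(s,Z)$ consisting of an integer $0\le s\le|X|$ and a set $Z\subseteq X$ with $|Z|\le2\sigma s$, where we require $Z=\emptyset$ if $s\le n^{2\gamma}/p$.
Given a sketch, let~$S_i$ be a smallest set of size at most~$s$ that is represented by~$Z$ in state~$i$, with ties broken by a fixed rule. If there is no such set, let $S_i:=\emptyset$.
Note that~$S_i$ is determined by the sketch and state~$i$.
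Put $b_i:=|Y_i(x)\cap S_i|$ if step~$i$ selects~$x$, and $b_i:=0$ if it selects nothing. Define
\[
B(s,Z):=\sum_{i<M}w_i(b_i-\E_ib_i).
\]
Let~$\cE$ be the event that~$\cR_M$ holds and that $B(s,Z)\le ps/4$ for all sketches.

We claim that $\Pr(\cE)=1-o(1)$.
If $Z=\emptyset$, then all~$S_i$ are empty and $B(s,Z)=0$, so consider a sketch with $ps>n^{2\gamma}$.
We have $0\le w_ib_i\le2\Lambda$ and $\E_ib_i^2\le d_i\E_ib_i\le\rho_id_i^2s$.
Hence $\sum_i\E_i(w_ib_i)^2\le4\Lambda^2n^{\gamma/5}ps$ by~\eqref{eq:par}.
Applying~\eqref{eq:mgf} to $\zeta_i=n^{-\gamma/2}w_ib_i$, Markov's inequality gives
\[
\Pr\bigl(B(s,Z)>ps/4\bigr)\le\exp\bigl(-n^{-\gamma/2}ps/4+8\Lambda^2n^{-4\gamma/5}ps\bigr)\le\exp\bigl(-n^{-\gamma/2}ps/8\bigr).
\]
For each~$s$ there are at most $(n^2+1)^{2\sigma s}\le\exp(5n^{-\gamma}ps\log n)$ sketches, so a union bound proves the claim.

\smallskip\noindent\emph{Step 4: Missing a given set.}
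Let~$G$ be distributed as~$G_M$ conditioned on~$\cE$.
Fix $H\subseteq X$, put $s:=|H|$, and let $\cA:=\cE\cap\{G_M\cap H=\emptyset\}$.
It remains to prove that $\Pr(\cA)\le(1+o(1))e^{-ps/4}$, uniformly in~$H$.

We first find a deterministic sketch $(s,Z)$ such that the event~$\cD$ that~$Z$ represents~$H$ in all states $i<M$ satisfies
\begin{equation}\label{eq:AD}
\Pr(\cA\cap\cD)\ge(1-o(1))\Pr(\cA).
\end{equation}
If $s\le n^{2\gamma}/p$, then $Z=\emptyset$ works, as $K_i(x,H)\le n^{-2\gamma}/p^2$ in regular states.
Otherwise, let~$Z$ contain each element of~$H$ with probability~$\sigma$, independently of each other and of the process.
Condition on any run of the process in~$\cA$.
Then $K_i(x,Z)/\sigma$ is a sum of independent terms in $[0,n^{-3\gamma}/p^2]$, with mean $K_i(x,H)$ and variance at most $\Lambda^2n^{-3\gamma}/p^4$.
By Bernstein's inequality, it deviates from its mean by more than $n^{-\gamma}/p^2$ with probability $\exp(-\Omega(n^\gamma/\Lambda^2))$.
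There are at most~$n^5$ pairs $(i,x)$, and $|Z|\le2\sigma s$ with probability $1-o(1)$ since $\sigma s>n^\gamma$.
Averaging over~$Z$ yields a sketch satisfying~\eqref{eq:AD}, which we now fix.

Let $h_i:=|H\cap O_i|$.
Put $\xi_i:=h_i-h_{i+1}-b_i$ if state~$i$ is regular and~$Z$ represents~$H$ in it, and $\xi_i:=0$ otherwise. Thus $|\xi_i|\le d_i$.
In the first case~$Z$ also represents~$S_i$.
The vector $u:=\mathbf 1_H-\mathbf 1_{S_i}$ has at most~$2s$ nonzero entries, so~\eqref{eq:reg} and~\eqref{eq:rep} give
\[
\sum_{x\in O_i}\Bigl(\sum_{y\in Y_i(x)}u_y\Bigr)^2
=\sum_{y\in O_i}\Bigl(u_y^2|Y_i(y)|+u_y\bigl(K_i(y,H)-K_i(y,S_i)\bigr)\Bigr)
\le2s\bigl(d_i+2n^{-\gamma}/p^2\bigr).
\]
Selections contribute~$\rho_i$ times the left-hand side to~$\E_i\xi_i^2$, and discards contribute at most $\rho_id_is$.
As $3d_i\le n^{-\gamma}/p^2$, we obtain $\E_i\xi_i^2\le5\rho_isn^{-\gamma}/p^2$, and thus $\sum_i\E_i(w_i\xi_i)^2\le5n^{-2\gamma/5}ps$ by~\eqref{eq:par}.
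By~\eqref{eq:mgf} with $a=2\Lambda$, the sum $R:=\sum_{i<M}w_i(\xi_i-\E_i\xi_i)$ satisfies
\begin{equation}\label{eq:R}
\E e^R\le\exp\bigl(5n^{-\gamma/5}ps\bigr)\le e^{ps/4}.
\end{equation}

On $\cA\cap\cD$ we have $h_i-h_{i+1}=b_i+\xi_i$ and $\E_i(b_i+\xi_i)=\kappa h_i$ for all $i<M$, so that
\[
\frac{h_i}{\alpha_i}-\frac{h_{i+1}}{\alpha_{i+1}}=\frac{(b_i-\E_ib_i)+(\xi_i-\E_i\xi_i)}{\alpha_{i+1}} .
\]
Summing over $i<j$ and then over $j<M$, we find that on $\cA\cap\cD$,
\begin{equation}\label{eq:mass}
\sum_{j<M}\rho_jh_j=\frac pM\sum_{j<M}\frac{h_j}{\alpha_j}=ps-B(s,Z)-R\ge \frac{3ps}4-R .
\end{equation}
In a regular state~$j$, the next step selects no element of~$H$ with probability $1-\rho_jh_j\le e^{-\rho_jh_j}$.
Hence
\[
\Phi:=\mathbf 1_{\cR_M\cap\{G_M\cap H=\emptyset\}}\exp\Bigl(\sum_{j<M}\rho_jh_j\Bigr)
\]
has expectation at most one.
By~\eqref{eq:mass}, the Cauchy--Schwarz inequality and~\eqref{eq:R},
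\[
e^{3ps/8}\Pr(\cA\cap\cD)\le\E\sqrt{\Phi e^R}\le\sqrt{\E\Phi\cdot\E e^R}\le e^{ps/8}.
\]
Together with~\eqref{eq:AD}, this completes the proof.
\end{proof}

It remains to apply Lemma~\ref{lem:main} to graphs.
Let $J\subseteq F$ attain $m_2(F)>1$ with $k=k(F)$ edges and~$v$ vertices, so that $k\ge v\ge3$.
This graph has minimum degree at least two: either it is a triangle, or deleting a vertex of degree at most one would increase the ratio $(k-1)/(v-2)$.
Let~$\cJ$ be the hypergraph of copies of~$J$ on $X=\binom{[n]}2$. Its independent sets are $F$-free.
Since $\Delta_1=O(n^{v-2})$ and $n^{v-2}p^{k-1}=c^{k-1}\log n$, the first condition in~\eqref{eq:deg} holds if~$c$ is small in terms of~$\gamma$.
By minimality of~$k$, any $2\le\ell<k$ edges of~$J$ span more than $2+(\ell-1)/m_2(F)$ vertices, which gives $\Delta_\ell p^{k-\ell}\le n^{-\Omega(1)}$.
Finally, two copies of~$J$ with $k-1$ common edges have the same vertex set, and two distinct pairs cover at least three vertices. So $\Gamma=O(n^{v-3})$ and $\Gamma p^{k-1}=O((\log n)/n)$.
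Choosing first~$\gamma$ and then~$c$ small, we obtain~\eqref{eq:miss}.

\subsection{Expectation Threshold: General Upper Bound}\label{sec:upper}
All our upper bounds use the following observation.

\begin{lemma}\label{lem:cert}
Fix $\beta>0$, and let $1\le m=o(n^2)$.
Let~$\cH$ be a family of at most~$e^m$ graphs on~$[n]$, each with at least~$\beta n^2$ edges.
If every $G\in\cF_n$ satisfies $|G\cap H|\le m$ for some $H\in\cH$, then $q(\cF_n)=O(m/n^2)$.
\end{lemma}
\begin{proof}
We may assume that~$m$ is an integer. Split each $H\in\cH$ into~$2m$ parts of nearly equal size, and let~$\lambda$ be the indicator function of all unions of~$m$ parts of a single~$H$.
Every $G\in\cF_n$ misses such a union.
There are at most~$(4e)^m$ unions, each of size at least $\beta n^2/4$, so~\eqref{eq:def} holds with $q=16m/(\beta n^2)$.
\end{proof}

For the rest of this subsection~$F$ contains a cycle. We may assume that it has no isolated vertices, and we write $v:=v_F$ and $m_2:=m_2(F)>1$.
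The factor~$\log n$ in~\eqref{eq:known} is the cost of specifying one edge of a container fingerprint.
To reduce the total cost, we apply containers only inside sets of $s\ll n$ vertices, and specify only edges that touch one such set.
This leads to the following lemma.

\begin{lemma}\label{lem:local}
For every $\beta>0$ there are $\delta,C>0$ such that the following holds for large~$n$.
Let $\sqrt n\le s\le\delta n/\log n$ and $T\ge1$ be integers, let $m:=s^{-1/m_2}n^2$, and let $Q\subseteq K_n$ contain at least~$\beta n^v$ copies of~$F$.
Then there is a family~$\cH$ of subgraphs of~$Q$, each with at least~$\delta n^2$ edges, such that
\[
\log|\cH|\le CTm\,(s/n)\log n,
\]
and every $F$-free $G\subseteq Q$ satisfies $|G\cap H|\le e^{-\delta T}|G|+CTm$ for some $H\in\cH$.
\end{lemma}

Let us first deduce the upper bound in Theorem~\ref{thm:main}(i).
By Ramsey's theorem and averaging, there is $\beta>0$ such that every graph on~$[n]$ or its complement contains at least~$\beta n^v$ copies of~$F$.
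Given $G\in\cF_n$, start with $Q=K_n$.
As long as~$Q$ contains at least~$\beta n^v$ copies of~$F$, apply Lemma~\ref{lem:local} to~$Q$ and $G\cap Q$ with
\[
s=\bigl\lfloor n/(\log n)^{2/(1-1/m_2)}\bigr\rfloor\qquad\text{and}\qquad T=\lceil(2/\delta)\log n\rceil,
\]
and delete the resulting graph~$H$ from~$Q$.
This stops after at most~$1/\delta$ rounds.
The union~$Q'$ of the deleted graphs is the complement of the final~$Q$, so it contains at least~$\beta n^v$ copies of~$F$.
Moreover $|G\cap Q'|\le n^{2-1/m_2}(\log n)^{O(1)}$, and as~$G$ varies there are at most $\exp(O(n^{2-1/m_2}))$ possibilities for~$Q'$.
Now apply Lemma~\ref{lem:local} to~$Q'$ and $G\cap Q'$, with $s=\lfloor\delta n/\log n\rfloor$ and $T=\lceil D\log\log n\rceil$ for a large constant~$D$.
The graphs~$H$ obtained in this way satisfy the hypotheses of Lemma~\ref{lem:cert} with parameter $O\bigl(n^2((\log n)/n)^{1/m_2}\log\log n\bigr)$, which gives the claimed bound on~$q(\cF_n)$.

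The proof of Lemma~\ref{lem:local} combines two ideas from learning theory and geometry, a leave-one-out argument and iterative reweighting (see~\cite{C,FS}), with the container lemma of Balogh, Morris and Samotij.

\begin{lemma}[{\cite[Proposition~3.1]{BMS}}]\label{lem:bms}
For every integer $r\ge 2$ and $K>0$ there is $\eta>0$ such that the following holds.
Let $\tau\in(0,1)$, and let~$\cJ$ be a nonempty $r$-uniform hypergraph on~$V$ with $\Delta_\ell\le K\tau^{\ell-1}|\cJ|/|V|$ for all $\ell\in[r]$.
Then there are functions~$g$ and~$f$ such that every independent set~$I$ satisfies
\[
g(I)\subseteq I\subseteq g(I)\cup f(g(I)),\qquad |g(I)|\le r\tau|V|,\qquad|f(g(I))|\le(1-\eta)|V| .
\]
Moreover, if $I,I'$ are independent, $g(I)\subseteq I'$ and $g(I')\subseteq I$, then $g(I)=g(I')$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Implicit constants depend only on~$F$ and~$\beta$. Put $\tau:=s^{-1/m_2}$.
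Call an $s$-set $W\subseteq[n]$ \emph{rich} if~$Q[W]$ contains at least $\beta s^v/4$ copies of~$F$.
A uniformly random $s$-set spans at least $\beta s^v/2$ copies on average and never more than~$s^v$, so it is rich with probability at least~$\beta/4$.
For rich~$W$, consider the hypergraph of copies of~$F$ on the edge set of~$Q[W]$.
Any $\ell\ge1$ edges of~$F$ span at least $2+(\ell-1)/m_2$ vertices, so $\Delta_\ell=O(\tau^{\ell-1}s^{v-2})$.
In particular $|Q[W]|=\Theta(s^2)$, and Lemma~\ref{lem:bms} applies with $K=O(1)$.
Fix the resulting functions~$g_W$ and~$f_W$.

For an $F$-free graph $S\subseteq Q$ and an $(s-2)$-set $B\subseteq[n]$, let $H(B,S)$ consist of all $xy\in Q$ with $x,y\notin B$ such that $W:=B\cup\{x,y\}$ is rich and
\[
xy\notin f_W\bigl(g_W(S[W]\setminus\{xy\})\bigr).
\]
The graph $H(B,S)$ is determined by~$B$ and the edges of~$S$ that touch~$B$.

Let~$W$ be rich and $I:=S[W]$.
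If a pair $xy$ in~$W$ is not in $g_W(I)$, then $g_W(I\setminus\{xy\})=g_W(I)$ by the last part of Lemma~\ref{lem:bms}.
Hence the relation $xy\in H(W\setminus\{x,y\},S)$ holds for all the $\Omega(s^2)$ edges of~$Q[W]$ outside $g_W(I)\cup f_W(g_W(I))$.
Among the edges of~$I$, it can hold only for the $O(\tau s^2)$ edges of~$g_W(I)$.
Double counting shows that, for a uniformly random~$B$,
\[
\E|H(B,S)|=\Omega(n^2)\qquad\text{and}\qquad\E|H(B,S)\cap S|=O(\tau n^2)=O(m).
\]
Also, at most $2|S|s/n$ edges of~$S$ touch~$B$ on average.
Since $|H(B,S)|\le n^2$, Markov's inequality gives constants $0<c\le1\le C_1$ such that every $F$-free $S\subseteq Q$ has a set~$B$, touched by at most $C_1|S|s/n$ edges of~$S$, for which $H_S:=H(B,S)$ satisfies
\begin{equation}\label{eq:HS}
|H_S|\ge cn^2\qquad\text{and}\qquad|H_S\cap S|\le C_1m .
\end{equation}
Let $t:=\lceil20C_1m/c\rceil\ge n$, and let~$\cH_0$ be the set of all graphs~$H_S$ with $|S|\le2t$.
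Choosing $\delta\le c/10$ small enough, we have
\begin{equation}\label{eq:H0}
\log|\cH_0|\le s\log n+(2C_1ts/n)\log(n^2+1)\le 6C_1t\,(s/n)\log n\le ct/50 .
\end{equation}

We claim the following. Let $G'\subseteq Q$ be $F$-free with positive edge weights~$w$, and obtain~$G''$ by deleting the~$t$ heaviest edges (or all edges, if there are fewer). Then
\begin{equation}\label{eq:weak}
w(G''\cap H)\le c\,w(G')/5\qquad\text{for some }H\in\cH_0 .
\end{equation}
Indeed, each edge of~$G''$ has weight at most $w(G')/t$.
Form~$S$ by including each $z\in G''$ independently with probability $t\,w(z)/w(G')$.
By Chernoff's bounds, $\Pr(|S|>2t)\le e^{-t/3}$, and $\Pr(|S\cap H|\le ct/10)\le e^{-ct/40}$ for each $H\in\cH_0$ that violates the inequality in~\eqref{eq:weak}.
By~\eqref{eq:H0}, some outcome~$S$ has at most~$2t$ edges and shares more than $ct/10>C_1m$ edges with every such~$H$.
By~\eqref{eq:HS}, the graph $H_S\in\cH_0$ then satisfies~\eqref{eq:weak}.

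Now let $G\subseteq Q$ be $F$-free, and start with $G_0:=G$ and unit weights.
For $j=1,\dots,T$, apply~\eqref{eq:weak} to $G'=G_{j-1}$ to obtain $G_j:=G''$ and $H_j\in\cH_0$, and then double the weights on $G_j\cap H_j$.
The final weight of~$G_T$ is at most $(1+c/5)^T|G|$.
Let~$H$ consist of the pairs that lie in at least $cT/2$ of $H_1,\dots,H_T$.
Then $Tcn^2\le T|H|+cTn^2/2$, so $|H|\ge cn^2/2$. Furthermore
\[
|G\cap H|\le Tt+2^{-cT/2}e^{cT/5}|G|\le Tt+e^{-cT/10}|G| .
\]
There are at most $|\cH_0|^T$ possibilities for~$H$, so the lemma follows from~\eqref{eq:H0} and $t=O(m)$.
\end{proof}

\subsection{Expectation Threshold: Matching Upper Bounds}\label{sec:sharp}
If~$F$ is a forest, then $F$-free graphs have~$O(n)$ edges, so Lemma~\ref{lem:cert} with $\cH=\{K_n\}$ gives $q(\cF_n)=O(1/n)$.
Together with~\eqref{eq:known}, this proves Theorem~\ref{thm:main}(iii).
If~$F$ is $2$-degenerate and contains a triangle, then $m_2(F)=2$ and $k(F)=3$.
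So the lower bound in part~(ii) follows from part~(i), and the next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:degenerate}
If~$F$ is $2$-degenerate with maximum degree at least two, then $q(\cF_n)=O\bigl(\sqrt{(\log n)/n}\bigr)$.
\end{lemma}
\begin{proof}
Adding edges to~$F$ only enlarges~$\cF_n$. We may thus assume that~$F$ has vertex set~$[v]$, that~$12$ is an edge, and that each vertex $j\ge3$ has exactly two smaller neighbors.
Put $d:=\lceil\sqrt{n\log n}\rceil$.
Given $G\in\cF_n$, we construct a graph~$H$ with $\Omega(n^2)$ edges and $|G\cap H|\le nd$ that is determined by a record of~$O(nd)$ bits.
By Lemma~\ref{lem:cert} this suffices.

Let~$Z_v$ be the set of $v$-tuples of distinct vertices.
For $j=v,\dots,3$ in turn, given $Z_j\subseteq[n]^j$ of size at least $\beta n^j$, where $\beta:=2^{j-v-1}$, we try to construct $Z_{j-1}\subseteq[n]^{j-1}$ of size at least $\beta n^{j-1}/2$ with the following property.
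If $a,b$ are the smaller neighbors of~$j$ in~$F$, then every $\mathbf y\in Z_{j-1}$ extends to some $(\mathbf y,x)\in Z_j$ with $xy_a,xy_b\in G$.

Start with $Z_{j-1}=\emptyset$. As long as $|Z_{j-1}|<\beta n^{j-1}/2$, define
\[
\phi_x(u,w):=n^{3-j}\,\bigl|\{\mathbf y\notin Z_{j-1}:\ (\mathbf y,x)\in Z_j,\ y_a=u,\ y_b=w\}\bigr|\in[0,1].
\]
Its average over $(x,u,w)\in[n]^3$ is at least~$\beta/2$.
Look for a vertex~$x$ and $d$-sets $U,W\subseteq N_G(x)$ such that~$\phi_x$ has average at least~$\beta/64$ on $U\times W$.
If they exist, record $(x,U,W)$, and add to~$Z_{j-1}$ all tuples counted by~$\phi_x$ on $U\times W$.
Such a move adds $\Omega(d^2n^{j-3})$ tuples. So there are $O(n^2/d^2)$ moves, and recording them takes $O((n^2/d)\log n)=O(nd)$ bits.

If we succeed for all~$j$, then no $(y_1,y_2)\in Z_2$ is an edge of~$G$, since it would extend to a copy of~$F$.
In this case we let~$H$ consist of the pairs in~$Z_2$.

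Otherwise, at some point no move is available.
At least $\beta n/4$ vertices~$x$ are such that~$\phi_x$ has average at least~$\beta/4$.
For each of them we specify a set~$A_x$ of at least $\beta n/16$ vertices that contains fewer than~$d$ neighbors of~$x$.
Let~$A$ be the set of vertices~$u$ for which $\phi_x(u,\cdot)$ has average at least~$\beta/8$, so that $|A|\ge\beta n/8$.
If $|A\cap N_G(x)|<d$, take $A_x:=A$.
If not, choose a $d$-set $U\subseteq A\cap N_G(x)$, and put $\psi(w):=d^{-1}\sum_{u\in U}\phi_x(u,w)$.
Then $\psi(w)\ge\beta/16$ for at least $\beta n/16$ vertices~$w$.
By Hoeffding's inequality and a union bound, there is a list of $O(\log n)$ vertices $u\in U$ over which the average~$\psi'(w)$ of $\phi_x(u,w)$ is within~$\beta/64$ of~$\psi(w)$ for all~$w$.
Take $A_x:=\{w:\psi'(w)\ge\beta/32\}$, which has at least $\beta n/16$ elements.
Since $\psi\ge\beta/64$ on~$A_x$, any~$d$ neighbors of~$x$ in~$A_x$ would provide a move. So there are fewer than~$d$ of them.

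The sets~$A_x$ are determined by the recorded moves and $O(n(\log n)^2)$ further bits.
The graph~$H$ of all pairs~$xw$ with $w\in A_x\setminus\{x\}$ has the required properties.
\end{proof}

\subsection{Concluding Remarks}
Taking~$H$ in~\eqref{eq:miss} to be a clique yields $F$-free graphs with independence number $O((\log n)/p)$.
Up to constants, this recovers the Ramsey bounds that Kim~\cite{Kim} and Bohman and Keevash~\cite{BK} obtained from random processes.
Taking~$H$ to be dense shows that, for fixed $\epsilon>0$, one needs $\exp(\Omega(pn^2))$ containers of size at most $(1-\epsilon)\binom n2$ to cover~$\cF_n$.

We have not answered Warnke's question for every~$F$.
The exponents of~$\log n$ in Theorem~\ref{thm:main}(i) agree exactly when $k(F)=3$; for~$C_4$, for instance, they are~$1/3$ and~$2/3$.
Even when $k(F)=3$, we have removed the factor $\log\log n$ only for $2$-degenerate graphs.
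We conjecture that the lower bound in Theorem~\ref{thm:main}(i) is the order of magnitude of both thresholds for every graph~$F$ that contains a cycle.

\end{document}
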